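\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\La{\Lambda}
\newcommand\wh{\widehat}

\title{Spectral sets and tiles in products of two cyclic groups of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fallon, Kiss and Somlai proved Fuglede's conjecture for $\Z_{pq}\times\Z_{pq}$, where $p<q$ are primes. We extend their theorem to $\Z_{pq}\times\Z_n$ with $n$ square-free: every tile is spectral, and every spectral set tiles if the prime factors of $n$ other than $p$ and $q$ exceed $\max\{p^2,q\}$. In particular, the conjecture holds on $\Z_6\times\Z_n$ for every square-free $n$. It also holds on $\Z_p\times\Z_n$. A third repeated prime cannot be allowed in general: the conjecture fails on $\Z_{30}\times\Z_{210}$, and it fails on $\Z_n\times\Z_n$ whenever $n$ has at least five distinct prime factors.
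\end{abstract}

\section{Introduction}

In 1974 Fuglede \cite{F} conjectured that a set $\Omega\subset\R^d$ of positive finite measure tiles by translations exactly when $L^2(\Omega)$ has an orthogonal basis of exponentials. Tao \cite{T} found the first counterexample, in dimension five. Both implications were then disproved in dimension three \cite{KM1,KM2,FMM}, and recently in dimension two by T.~Zhang \cite{Z26}. All these examples come from {\bf Fuglede's conjecture on finite abelian groups}.

A nonempty subset $A$ of a finite abelian group $G$ is a {\it tile} if, for some $B\subseteq G$, each element of $G$ is uniquely a sum $a+b$ with $a\in A$ and $b\in B$. We then write $A\oplus B=G$ and call $B$ a {\it complement} of $A$. The set $A$ is {\it spectral} if some set of characters of $G$, called a {\it spectrum}, restricts to an orthogonal basis of the functions on $A$. The conjecture holds on $G$ if the two classes of sets coincide.

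For cyclic groups the problem is open in general. It has been settled for orders $p^aq^b$ by Song and Wang \cite{SW}, and for all square-free orders by Tan and Y.~Zhang \cite{TZ}. Shortly before \cite{TZ}, Somlai \cite{So} treated square-free orders in which each prime exceeds the product of the smaller ones, building on \cite{FKMS}.

{\bf Products of two cyclic groups.}
The conjecture holds on $\Z_p^2$ \cite{IMP}, on $\Z_p\times\Z_{p^n}$ \cite{Shi,Z21} and on $\Z_p^2\times\Z_q$ \cite{KS}. Fallon, Kiss and Somlai \cite{FKS} proved it on $\Z_p^2\times\Z_q^2$. The counterexamples of \cite{Z26} lie in $\Z_{12}\times\Z_{60}$, whose exponent is not square-free. In view of \cite{FKS} and \cite{TZ}, it is natural to ask whether the conjecture holds on every product of two cyclic groups of square-free order. We prove it for such products with any number of prime factors, subject to the conditions below, and we show that the general answer is negative.

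\begin{thm}\label{t1}
Let $p<q$ be primes, let $m$ be square-free and coprime to $pq$, and let $G=\Z_p^2\times\Z_q^2\times\Z_m\cong\Z_{pq}\times\Z_{pqm}$.
\begin{enumerate}
\item[(a)] Every tile of $G$ has a subgroup as a complement, and is spectral.
\item[(b)] If every prime factor of $m$ exceeds $\max\{p^2,q\}$, then every spectral subset of $G$ is a tile.
\end{enumerate}
\end{thm}

The case $m=1$ is the theorem of \cite{FKS}, which our proof does not use. The bound in (b) does not depend on the number of prime factors of $m$, and it is automatic when $pq=6$. With only one repeated prime no bound is needed.

\begin{thm}\label{t2}
For every square-free $n$ and every prime $p$, Fuglede's conjecture holds on $\Z_6\times\Z_n$ and on $\Z_p\times\Z_n$.
\end{thm}

The next theorem shows that Theorem \ref{t1} does not extend to three repeated primes.

\begin{thm}\label{t3}
Let $p<q$ be primes, and let $d=\alpha p+\beta q$ be coprime to $pq$, where $\alpha,\beta$ are positive integers.
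\begin{enumerate}
\item[(a)] For every $s\ge2$, the group $\Z_p^2\times\Z_q^2\times\Z_d^2\times\Z_s$ contains a tile that is not spectral.
\item[(b)] If $r\ge5$ and $s$ are distinct primes not dividing $pqd$, then the group $\Z_p^2\times\Z_q^2\times\Z_d^2\times\Z_r^2\times\Z_s$ contains a spectral set that is not a tile.
\end{enumerate}
\end{thm}

Write $\omega(n)$ for the number of distinct prime factors of $n$.

\begin{cor}\label{c1}
\begin{enumerate}
\item[(i)] There is a non-spectral tile in $\Z_{30}\times\Z_{210}$, and a spectral non-tile in $\Z_{210}\times\Z_{2310}$.
\item[(ii)] Let $a$ be an even proper divisor of a square-free number $n$. All tiles of $\Z_a\times\Z_n$ are spectral if and only if $\omega(a)\le2$.
\item[(iii)] The group $\Z_n\times\Z_n$ contains a non-spectral tile if $\omega(n)\ge5$, or if $\omega(n)=4$ and $\gcd(n,6)>1$. It contains a spectral non-tile if $\omega(n)\ge6$.
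\end{enumerate}
\end{cor}

These results stop short of a full classification. We have not been able to remove the bound in Theorem \ref{t1}(b) for general $p$ and $q$. For $\Z_n\times\Z_n$ with $n$ square-free, we leave open the case $\omega(n)=3$ and part of the case $\omega(n)=4$.

Several ideas come from earlier work. We use the prime elimination theorem of \cite{TZ}, which by itself quickly gives the spectral-tile direction on $\Z_p\times\Z_n$ for odd $n$. Reducing projections modulo a prime, and the resulting full-or-empty cosets, appear in \cite{FKS}. The main new step is Lemma \ref{lext}, whose Parseval argument replaces the longest case of \cite{FKS}. Theorem \ref{t1}(a) is the easy part: it combines an argument of \cite{FKS} with the dilation lemma, in the same way that universal spectra pass from $G$ to $G\times\Z_p$ in Zhou's work \cite{Zh}. In Theorem \ref{t3} we stack incompatible sets in layers, as in \cite{KM1,FMM,Z26}. The sets that we stack are new, although building a tile from pieces with different periods goes back at least to Szab\'o \cite{Sz}.

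\section{Preliminaries and Notation}

We put $V_p=\Z_p^2$ and $\zeta_n=e^{2\pi i/n}$. A group $G=\prod_j\Z_{n_j}$ is identified with its dual through $\chi_\xi(x)=\prod_j\zeta_{n_j}^{\xi_jx_j}$. The factors of a direct product are regarded as subgroups, and sets are identified with their indicator functions. For $X\colon G\to\Z$ let
\[
\wh X(\xi)=\sum_{x\in G}X(x)\chi_\xi(x),\qquad |X|=\wh X(0).
\]
Divisibility of such sums always refers to the ring of algebraic integers.

\begin{dfn}
Two elements have the same {\it direction}, written $\xi\sim\xi'$, if they generate the same subgroup.
\end{dfn}

If $\xi\sim\xi'$, then $\wh X(\xi)$ and $\wh X(\xi')$ are Galois conjugates. Hence the vanishing of $\wh X(\xi)$, and its divisibility by an integer, depend only on the direction of $\xi$. In a product of two groups of coprime orders, the two components of an element may be replaced independently by elements of the same direction.

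\begin{dfn}
We call $(A,\La)$ a {\it spectral pair} if $|A|=|\La|>0$ and $\wh A(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\La$.
\end{dfn}

This says that $\La$ is a spectrum of $A$. The character matrix is square, so $(\La,A)$ is then a spectral pair too.

\begin{dfn}
Let $X\subseteq H\times P$. The {\it layer} of $X$ at $y\in P$ is $X_y=\{h\in H:h+y\in X\}$. The {\it projection} of $X$ to $H$ is the multiset $\sum_yX_y$. Its Fourier transform is the restriction of $\wh X$ to $H$.
\end{dfn}

\begin{dfn}
A set $C\subseteq G$ is a {\it clique of $X$} if $\wh X(c-c')\ne0$ for all $c,c'\in C$.
\end{dfn}

We use the following standard facts without comment. If $A\oplus B=G$, then $\wh A\,\wh B$ vanishes outside $0$. If $K\le G$, then $\wh X$ vanishes on $K\setminus\{0\}$ if and only if $X$ is equidistributed among the cosets of the annihilator $K^\perp$, and in that case $|K|$ divides $|X|$. In particular, $A\oplus K^\perp=G$ if and only if $K$ is a spectrum of $A$. Finally, a subset of a subgroup $G'\le G$ is a tile, or is spectral, in $G'$ if and only if it is so in $G$.

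\section{Useful lemmas}

The first five lemmas are known.

\begin{lem}\label{lpack}
Let $(A,\La)$ be a spectral pair in $G$ and let $C$ be a clique of $\La$. Then the translates $A+c$, $c\in C$, are disjoint. Thus $|A||C|\ge|G|$ implies $A\oplus C=G$.
\end{lem}
\begin{proof}
The function $\wh\La$ vanishes on $(A-A)\setminus\{0\}$ and nowhere on $C-C$.
\end{proof}

\begin{lem}\label{lcong}
Let $\ell$ be a prime not dividing $|H|$, let $X\subseteq H\times\Z_\ell^n$, and suppose that $\wh X(\psi+\eta)=0$, where $\psi\in H$ and $\eta\in\Z_\ell^n$. Then $\ell\mid\wh X(\psi)$. If $\eta\ne0$, then the sums
\[
S_j=\sum_{x\in X,\ \chi_\eta(x)=\zeta_\ell^j}\chi_\psi(x)\qquad(j\in\Z_\ell)
\]
are all equal.
\end{lem}
\begin{proof}
We may assume $\eta\ne0$. We have $\sum_jS_j\zeta_\ell^j=0$, and $1+t+\dots+t^{\ell-1}$ is irreducible over $\Q(\zeta_{|H|})$. Hence the $S_j$ are equal, and $\wh X(\psi)=\ell S_0$.
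\end{proof}

\begin{lem}\label{lsub}
Let $\ell$ be a prime not dividing $|H|$, and let $\emptyset\ne X\subseteq H\times V_\ell$. Then some subgroup of $V_\ell$ of index $\gcd(|X|,\ell^2)$ is a clique of $X$.
\end{lem}
\begin{proof}
If $\ell\nmid|X|$, then $\wh X$ has no zero on $V_\ell$. If $\ell$ divides $|X|$ exactly once, then $\wh X(b)\ne0$ for some $0\ne b\in V_\ell$, and we take $\langle b\rangle$. Otherwise we take $\{0\}$.
\end{proof}

The next statement is a form of the dilation lemma \cite{Ti,CM}.

\begin{lem}\label{ldil}
Let $A\oplus B=H\times P$, where $P$ is an $\ell$-group and $\ell\nmid|H||B|$. Then the projection of $B$ to $H$ is a set, and it is a complement of every layer $A_y$ in $H$.
\end{lem}
\begin{proof}
Let $r$ be a prime not dividing $|B|$, and let $rB$ be the multiset $\{rb:b\in B\}$. Then $A*(rB)\equiv A*B^{*r}=|B|^{r-1}\equiv1\pmod r$. Comparing total masses gives $A\oplus rB=H\times P$. By iteration, the same holds for $jB$ whenever $j\ge1$ is coprime to $|B|$. Take $j\equiv1\pmod{|H|}$ and $j\equiv0\pmod{|P|}$.
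\end{proof}

The following theorem is due to Tan and Y.~Zhang \cite{TZ}. We include their proof for completeness.

\begin{lem}\label{lelim}
Let $(A,\La)$ be a spectral pair in $H\times\Z_r$, where $r$ is an odd prime not dividing $|H||A|$. Then the projections of $A$ and $\La$ to $H$ are sets and form a spectral pair.
\end{lem}
\begin{proof}
Let $k=|A|$, and write the elements of $\La$ as $\psi+t$ with $\psi\in H$ and $t\in\Z_r$. For $i\in\Z_r$ let $W_i$ be the matrix $(\chi_\psi(h))$, with rows indexed by $\La$ and columns by $h\in A_i$. Up to unimodular row factors, it consists of columns of the character matrix of $(A,\La)$. So $W_i^*W_i=kI$, and $Q_i=W_iW_i^*$ satisfies $Q_i^2=kQ_i$.

The entries of $Q_i$ are $\wh{A_i}(\psi-\psi')$. Split $Q_i$ into blocks according to $t$. By Lemma \ref{lcong}, the off-diagonal blocks do not depend on $i$. Thus $Q_i=D_i+N$, where $D_i$ is block diagonal and $N$ has zero diagonal blocks. Orthogonality gives $\sum_iD_i=kI$. Summing the identities $Q_i^2=kQ_i$, we get
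\[
\sum_iD_i^2+rN^2=k^2I+k(r-2)N .
\]
Hence $rN^2$ and $k(r-2)N$ have the same off-diagonal blocks. Since $r\nmid k(r-2)$, if $r^j$ divides all entries of $N$, then so does $r^{2j+1}$. Therefore $N=0$ and $\sum_iQ_i=kI$. So the square matrix $(W_0\ \cdots\ W_{r-1})$ has orthogonal rows. In particular, it has no repeated rows or columns.
\end{proof}

We now show that the clique of Lemma \ref{lsub} can be enlarged unless it is already a complement.

\begin{lem}\label{lext}
Let $(A,\La)$ be a spectral pair in $H\times V_\ell$, where $\ell$ is a prime not dividing $|H|$. Put $\nu=\gcd(|A|,\ell^2)$, and let $K\le V_\ell$ be a clique of $\La$ of index $\nu$. If $|A|<\nu|H|$, then there is $0\ne\psi\in H$ such that $\wh\La(\psi+\kappa)\ne0$ for every $\kappa\in K$.
\end{lem}
\begin{proof}
Let $\bar\La$ be the projection of $\La$ to $H$. By Lemma \ref{lsub} for $A$ and Lemma \ref{lpack} for the pair $(\La,A)$, each coset of $V_\ell$ contains at most $\nu$ points of $\La$. Thus $0\le\bar\La\le\nu$. Moreover, $\bar\La$ is not constant, since its value $|A|/|H|$ would be a positive multiple of $\nu$. Fourier inversion on $H$ reads
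\begin{equation}\label{einv}
|H|\,\bar\La(h)=\sum_{\psi\in H}\overline{\wh\La(\psi)}\,\chi_\psi(h).
\end{equation}
If $\nu=\ell^2$, then $K=\{0\}$, and the claim follows because $\bar\La$ is not constant.

Let $\nu\le\ell$. If $\ell\nmid\wh\La(\psi)$ for some $0\ne\psi\in H$, then this $\psi$ works by Lemma \ref{lcong}. Otherwise \eqref{einv} gives $|H|\bar\La(h)\equiv|A|\pmod\ell$ for all $h$. For $\nu=1$ this would make $\bar\La$ constant. Hence $\nu=\ell$, and $\bar\La=\ell1_D$ for a proper subset $D$ of $H$.

Write $K=\langle b\rangle$. The $H$-component $h$ of every $\lambda\in\La$ satisfies $\bar\La(h)=\ell$. Multiplying \eqref{einv} by $\chi_b(\lambda)$ and summing over $\La$, we obtain
\[
\ell|H|\,\wh\La(b)=\sum_{\psi\in H}\overline{\wh\La(\psi)}\,\wh\La(\psi+b).
\]
The term $\psi=0$ equals $\ell|D|\wh\La(b)$. It differs from the left side, because $\wh\La(b)\ne0$ and $D\ne H$. So $\wh\La(\psi)\ne0$ and $\wh\La(\psi+b)\ne0$ for some $\psi\ne0$. Finally, $\psi+\kappa\sim\psi+b$ for every nonzero $\kappa\in K$.
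\end{proof}

\begin{cor}\label{cgap}
Let $A$ be spectral in $H\times V_\ell$, where $\ell$ is a prime not dividing $|H|$. Let $t\ge2$ be an integer such that no prime smaller than $t$ divides $|H|$. If
\[
|A|\ge\gcd(|A|,\ell^2)\,\frac{|H|}{t},
\]
then $A$ is a tile.
\end{cor}
\begin{proof}
Take a spectrum $\La$, and let $\nu$ and $K$ be as in Lemma \ref{lext}. If $|A|\ge\nu|H|$, apply Lemma \ref{lpack} to $K$. Otherwise take $\psi$ from Lemma \ref{lext}. We have $j\psi+\kappa\sim\psi+\kappa$ for $0<|j|<t$. So $K+\{0,\psi,\dots,(t-1)\psi\}$ is a clique of $\La$ with $t\ell^2/\nu$ elements, and Lemma \ref{lpack} applies again.
\end{proof}

\section{Spectral Implies Tiling}\label{sst}

If the projection in Lemma \ref{lelim} tiles $H$ with complement $T$, then $A$ tiles $H\times\Z_r$ with complement $T\times\Z_r$. So, after replacing $m$ by one of its divisors, we may assume in this section that every odd prime factor of $m$ divides $|A|$.

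\begin{prp}\label{pone}
If $m$ is square-free and the prime $p$ does not divide $m$, then every spectral subset $A$ of $V_p\times\Z_m$ is a tile.
\end{prp}
\begin{proof}
The odd part of $m$ divides $|A|$, so $|A|\ge\gcd(|A|,p^2)\,m/2$. Apply Corollary \ref{cgap} with $t=2$.
\end{proof}

We turn to Theorem \ref{t1}(b). Let $(A,\La)$ be a spectral pair in $G=V_p\times V_q\times\Z_m$. As $m$ is odd, we have $|A|=cm$ for an integer $c$. The argument depends on which of $p$ and $q$ divide $c$.

\medskip\noindent
\underline{{\bf Case 1:} $p\mid c$}\\
Here $|A|\ge\gcd(|A|,q^2)\,pm$. Apply Corollary \ref{cgap} with $\ell=q$, $H=V_p\times\Z_m$ and $t=p$.

\medskip\noindent
\underline{{\bf Case 2:} $q\mid c$ and $p\nmid c$}\\
Here $|A|\ge qm$. Apply Corollary \ref{cgap} with $\ell=p$, $H=V_q\times\Z_m$ and $t=q$.

\medskip\noindent
\underline{{\bf Case 3:} $\gcd(c,pq)=1$}\\
If $c\ge p$, then Corollary \ref{cgap} applies as in Case 1. So assume $c<p$.

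Let $\bar A$ and $\bar\La$ be the projections to $H=V_p\times\Z_m$. They are sets, by Lemmas \ref{lsub} and \ref{lpack}. Call $0\ne\psi\in H$ {\it visible} if $q\nmid\wh\La(\psi)$. This depends only on the direction of $\psi$. By Lemma \ref{lcong},
\begin{equation}\label{evis}
\text{no two points of $\bar A$ differ by a visible element.}
\end{equation}
The hypothesis on $m$ gives $jw\sim w$ for all $w\in\Z_m$ and $0<|j|\le p^2$.

\begin{lem}\label{lunif}
All layers $\bar A_x,\bar\La_x\subseteq V_p$, where $x\in\Z_m$, have exactly $c$ points.
\end{lem}
\begin{proof}
If some $0\ne w\in\Z_m$ were visible, then by \eqref{evis} the sets $\bar A+jw$, $0\le j\le p^2$, would be disjoint. This is impossible, since $(p^2+1)cm>|H|$. Fourier inversion on $\Z_m$ now gives $m|\bar\La_x|\equiv cm\pmod q$, so $|\bar\La_x|\equiv c\pmod q$. As $0<c<q$, each layer has at least $c$ points. The average is $c$, so equality holds throughout. The claim for $\bar A$ follows by exchanging $A$ and $\La$.
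\end{proof}

If $c=1$, Lemma \ref{lunif} says that $A\oplus(V_p\times V_q)=G$. The next lemma excludes $c\ge2$.

\begin{lem}\label{lrare}
Let $0\ne u\in V_p$. The proportion of $x\in\Z_m$ for which $\bar A_x$ has two points in one coset of $\langle u\rangle$ is at most $(p-1)/(p^2+1)$.
\end{lem}
\begin{proof}
We first find $w\in\Z_m$ such that $u+w$ is visible. We have
\[
\sum_{w\in\Z_m}\wh\La(u+w)=m\sum_{\lambda\in\bar\La_0}\chi_u(\lambda)=m\sum_{j\in\Z_p}n_j\zeta_p^j,
\]
where the $n_j$ are nonnegative integers with sum $c<p$. Some $n_j$ is zero, and the other $p-1$ powers of $\zeta_p$ form an integral basis of $\Q(\zeta_p)$. If $q$ divided the sum, it would therefore divide every $n_j$, contradicting $0<c<q$. Hence some $u+w$ is visible.

If $w=0$, the proportion is zero by \eqref{evis}. Otherwise fix $x$ and consider the $p^2+1$ nonempty layers $\bar A_{x+jw}$, $0\le j\le p^2$. Suppose that one of them has two points in a coset of $\langle u\rangle$. Then none of the others meets that coset, since this would produce a difference in the direction of $u+w$. There are only $p$ cosets, and they cannot all be used up in this way. So at most $p-1$ of these layers have two points in one coset. Now average over $x$.
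\end{proof}

If $c\ge2$, then every layer $\bar A_x$ is counted in Lemma \ref{lrare} for at least one of the $p+1$ directions of $V_p$. This gives $1\le(p^2-1)/(p^2+1)$, a contradiction. The proof of Theorem \ref{t1}(b) is complete.

\section{Tile-spectral direction}\label{sts}

For the induction we prove a stronger statement than Theorem \ref{t1}(a).

\begin{prp}\label{pts}
Suppose that every nontrivial Sylow subgroup of $G$ has prime order, except for at most two of the form $V_\ell$. For each tile $B$ of $G$ there is a subgroup $K$ such that $A\oplus K=G$ for every complement $A$ of $B$.
\end{prp}
\begin{proof}
We use induction on $|G|$. All complements of $B$ have the same size $k=|G|/|B|$. Write $G=H\times P$, where $P$ is a nontrivial Sylow $\ell$-subgroup.

\medskip\noindent
\underline{{\bf Case 1:} $\ell\nmid|B|$ for some $\ell$}\\
By Lemma \ref{ldil}, all layers of all complements $A$ are complements of the projection of $B$ in $H$. The subgroup of $H$ given by induction for this projection works for $B$.

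\medskip\noindent
\underline{{\bf Case 2:} $\ell\nmid k$ for some $\ell$}\\
By Lemma \ref{ldil}, the projection of every complement $A$ is a complement of the layer $B_0$ in $H$. Let $K_0\le H$ be given by induction for $B_0$, and take $K=K_0\times P$.

\medskip\noindent
\underline{{\bf Case 3:} every prime factor of $|G|$ divides both $k$ and $|B|$}\\
Now $G$ is trivial, $V_p$ or $V_p\times V_q$, and $|B|=k=\sqrt{|G|}$. It suffices to find a subgroup $L$ of order $k$ that is a clique of $B$. Indeed, $\wh A$ then vanishes on $L\setminus\{0\}$ for every complement $A$, and we can take $K=L^\perp$. For $G=V_p$ such an $L$ is given by Lemma \ref{lsub}.

For $G=V_p\times V_q$ we argue as in \cite{FKS}. Choose nonzero $u\in V_p$ and $v\in V_q$ with $\wh B(u)\wh B(v)\ne0$. Suppose that $\wh B(u+v)=0$. Let $n_{ij}$ count the points of $B$ at which $\chi_u=\zeta_p^i$ and $\chi_v=\zeta_q^j$. By Lemma \ref{lcong}, $\sum_in_{ij}\zeta_p^i$ is independent of $j$. Hence $n_{ij}=f(i)+g(j)$ for integer-valued functions $f$ and $g$. Normalizing $\min f=0$ makes both nonnegative. From $pq=q\sum f+p\sum g$ we get $f=0$ or $g=0$, so $\wh B(u)=0$ or $\wh B(v)=0$. This contradiction shows that $L=\langle u,v\rangle$ is a clique of $B$.
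\end{proof}

Since $A\oplus K=G$ makes $K^\perp$ a spectrum of $A$, this proves Theorem \ref{t1}(a). Theorem \ref{t2} follows as well. The group $\Z_6\times\Z_n$ embeds in a group $V_2\times V_3\times\Z_m$ to which both parts of Theorem \ref{t1} apply. The group $\Z_p\times\Z_n$ embeds in a group $V_p\times\Z_m$ covered by Propositions \ref{pone} and \ref{pts}.

\section{Counterexamples}

Let $p,q,d$ be as in Theorem \ref{t3}, and put $G_0=V_p\times V_q\times\Z_d^2$. We denote its coordinates by $(x_1,x_2;y_1,y_2;z_1,z_2)$. When an element serves as a frequency, we write $(\xi_1,\xi_2;\eta_1,\eta_2;w_1,w_2)$ instead.

Partition $\Z_d$ into $\alpha$ blocks of size $p$ and $\beta$ blocks of size $q$. For each block of size $p$ fix a bijection $\sigma$ from $\Z_p$ onto it. For each block of size $q$ fix a bijection $\tau$ from $\Z_q$ onto it. Let $B=B'\cup B''$, where
\begin{align*}
B'&=\{(x_1,x_2;0,y_2;\sigma(x_1),\sigma(x_2))\},\\
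B''&=\{(0,x_2;y_1,y_2;\tau(y_1),\tau(y_2))\},
\end{align*}
and the displayed variables, as well as $\sigma$ and $\tau$, range over all their values. Then $|B|=\alpha p^2q+\beta pq^2=pqd$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(B1)] The map $(x_2,y_2,z_1)$ is a bijection from $B$ onto $\Z_p\times\Z_q\times\Z_d$. Thus $B\oplus J=G_0$ for the subgroup $J=\{x_2=y_2=z_1=0\}$.
\item[(B2)] The points of $B$ with a given value of $z_2$ project bijectively onto a coset in $V_p\times V_q$. It is a coset of $\{x_2=y_1=0\}$ if they lie in $B'$, and of $\{x_1=y_2=0\}$ if they lie in $B''$.
\item[(B3)] The set $B'$ is invariant under translations along the $y_2$-axis, and $B''$ under translations along the $x_2$-axis.
\end{enumerate}

\subsection{A tile that is not spectral}

Let $Y\subseteq V_p\times V_q$ be obtained from the diagonal $\{(x,x;y,y)\}$ by replacing the points $(0,0;0,0)$ and $(1,1;1,1)$ with $(0,1;1,0)$ and $(1,0;0,1)$. Both $(x_2,y_1)$ and $(x_1,y_2)$ are bijections from $Y$ onto $\Z_p\times\Z_q$. By (B2), the set $E=Y\times\Z_d\times\{0\}$ is a complement of $B$.

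Next we move two points of $E$. Let $E'=E+\Delta$, where
\[
\Delta=\delta_{(0,0;1,0;0,0)}+\delta_{(0,1;1,1;0,0)}-\delta_{(0,1;1,0;0,0)}-\delta_{(0,0;1,1;0,0)}.
\]
The last two points belong to $E$ and the first two do not, so $E'$ is a set. The function $\Delta$ sums to zero on every line parallel to the $x_2$-axis or the $y_2$-axis. Hence $\Delta*B=0$ by (B3), and $E'$ is also a complement of $B$. Consequently
\[
A=(E'\times\{0\})\cup\bigl(J\times(\Z_s\setminus\{0\})\bigr)
\]
tiles $G_0\times\Z_s$ with complement $B\times\{0\}$.

\begin{proof}[Proof of Theorem \ref{t3}(a)]
Suppose that $A$ has a spectrum. One of its $s$ layers, say $\La\subseteq G_0$, has at least $pqd$ points. At every nonzero element of $\La-\La$ we have
\begin{equation}\label{esum}
\wh\Delta+\wh E+(s-1)\wh J=0,
\end{equation}
where
\[
\wh\Delta=\zeta_q^{\eta_1}(1-\zeta_p^{\xi_2})(1-\zeta_q^{\eta_2}),\qquad
\wh E=d\,\wh Y\,1_{\{w_1=0\}},\qquad
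\wh J=pqd\,1_{\{\xi_1=\eta_1=w_2=0\}}.
\]
So $d\mid\wh\Delta$ at these elements. If $\xi_2\ne0$ and $\eta_2\ne0$, then $\wh\Delta$ divides $pq$, whereas $d\nmid pq$. Hence any two points of $\La$ agree in $\xi_2$ or in $\eta_2$. It follows that one of these two coordinates is constant on $\La$. In particular, $\wh\Delta=0$ on $\La-\La$.

Suppose that $\wh J\ne0$ at a nonzero element of $\La-\La$. There $\xi_1=\eta_1=0$, and $\xi_2=0$ or $\eta_2=0$. Each of $x_2$ and $y_2$ is equidistributed on $Y$, so $\wh Y$ equals $0$ or $pq$ at this element. Then $\wh E\ge0$ and $\wh J>0$, contradicting \eqref{esum}. Thus $\wh J$ and $\wh E$ both vanish on $(\La-\La)\setminus\{0\}$. Therefore $|\La|=pqd$, and $\La$ is a spectrum of both $J$ and $E$. So $\wh\La$ vanishes at all nonzero differences of $J$ and of $E$.

Assume first that $\eta_2$ is constant on $\La$. Then whether $\wh\La$ vanishes at a point does not depend on the coordinate $y_2$ of that point. Hence $\wh\La$ vanishes at the $V_p$-component of the difference of any two distinct points of $Y$ with the same $y_1$. The points $(x,x;0,0)$ and $(1,0;0,1)$ give $(x-1,x)$ for all $x\ne0$. The points $(1,1;2,2)$ and $(0,0;2,2)$ give $(1,1)$; here we use $q\ge3$. The remaining direction $(1,0)$ of $V_p$ lies in $J$. Thus $\wh\La$ vanishes on $V_p\setminus\{0\}$, and $p^2\mid pqd$, which is false.

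If $\xi_2$ is constant on $\La$, we use points of $Y$ with the same $x_1$ and take $V_q$-components. The points $(0,0;y,y)$ and $(0,1;1,0)$ give $(y-1,y)$ for all $y\ne0$. The points $(0,0;2,2)$ and $(0,0;1,1)$ give $(1,1)$. The direction $(1,0)$ of $V_q$ lies in $J$. Thus $q^2\mid pqd$, again a contradiction.
\end{proof}

\subsection{A spectral set that is not a tile}

Let $G_1=G_0\times V_r$, with coordinates $(t_1,t_2)$ on $V_r$, and put
\[
\La=(B'\times\{t_2=0\})\cup(B''\times\{t_1=0\}).
\]
We construct two spectra of $\La$. Let $C=J^\perp=\{x_1=y_1=z_2=0\}\le G_0$. The quotient $G_0/C$ is cyclic of order $pqd$ and is generated by the image of $g_0=(1,0;1,0;0,1)$. Put $g_j=0$ for $0\ne j\in\Z_r$, let $\pi$ be the transposition of $0$ and $1$ in $\Z_r$, and define
\[
E_1=\bigcup_{j\in\Z_r}(g_j+C)\times\{(j,\pi(j))\}.
\]
Let $Z\subseteq V_p\times V_q\times V_r$ be obtained from the diagonal $\{(x,x;y,y;t,t)\}$ by replacing the points with all coordinates $0$ and all coordinates $1$ with $(0,1;1,0;0,1)$ and $(1,0;0,1;1,0)$. Let $E_2$ consist of the points of $G_1$ with $z_1=0$ whose $(x,y,t)$-part lies in $Z$.

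\begin{lem}\label{ltwo}
Both $(E_1,\La)$ and $(E_2,\La)$ are spectral pairs in $G_1$.
\end{lem}
\begin{proof}
All three sets have $pqdr$ points, and
\[
\wh\La(g+t)=r\wh{B'}(g)1_{\{t_1=0\}}+r\wh{B''}(g)1_{\{t_2=0\}}\qquad(g\in G_0,\ t\in V_r).
\]
A nonzero difference of $E_1$ either has $t_1t_2\ne0$ or lies in $C$. In the first case $\wh\La=0$ by this formula. In the second case $\wh\La=r\wh B=0$ by (B1).

By (B2), the points of $\La$ with a given $z_2$ project bijectively onto a coset of $\{x_2=y_1=t_2=0\}$ or of $\{x_1=y_2=t_1=0\}$ in $V_p\times V_q\times V_r$. Both $(x_1,y_2,t_1)$ and $(x_2,y_1,t_2)$ are injective on $Z$. So the Fourier transform of each such coset vanishes at every nonzero difference of $Z$. This handles the differences of $E_2$ with nonzero $(x,y,t)$-part. The remaining differences lie on the $z_2$-axis. There $\wh\La$ vanishes outside $0$ because $z_2$ is equidistributed on $\La$.
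\end{proof}

\begin{lem}\label{lnocomp}
The sets $E_1$ and $E_2$ have no common complement in $G_1$.
\end{lem}
\begin{proof}
Suppose that $T$ is a common complement, so $|T|=pqdr$. Let $0\ne\psi\in J$. Then
\[
\wh{E_1}(\psi)=pqd\,(\chi_\psi(g_0)-1+r).
\]
Here $\chi_\psi(g_0)$ is a $pqd$-th root of unity different from $1$, so $\chi_\psi(g_0)-1$ divides $pqd$. Thus $r\nmid\wh{E_1}(\psi)$. By Lemma \ref{lcong}, $\wh{E_1}(\psi+\theta)\ne0$ for every $\theta\in V_r$, and hence
\begin{equation}\label{eT}
\wh T(\psi+\theta)=0\qquad(0\ne\psi\in J,\ \theta\in V_r).
\end{equation}
So the Fourier transform of each layer $T_t\subseteq G_0$ vanishes on $J\setminus\{0\}$. Therefore $|T_t|=pqd\,\Theta(t)$, where $\Theta$ is a multiset of size $r$ on $V_r$.

For $\theta\in V_r$ with $\theta_1\theta_2\ne0$ we have
\[
\wh{E_1}(\theta)=pqd\Bigl(r\,1_{\{\theta_1+\theta_2=0\}}-(1-\zeta_r^{\theta_1})(1-\zeta_r^{\theta_2})\Bigr)\ne0,
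\]
because $r\ge5$. Hence $\wh\Theta$ is supported on the two axes. It follows that $\Theta(t)=f(t_1)+f'(t_2)$, where $f$ and $f'$ can be taken nonnegative and integer-valued. As $|\Theta|=r$, the multiset $\Theta$ is a single line parallel to an axis. After a translation, $t_1=0$ on $T$ or $t_2=0$ on $T$.

In the first case, $T$ is a complement of $E_2\cap\{t_1=0\}$ in the subgroup $\{t_1=0\}$. The Fourier transform of this intersection at $\xi\in V_p$ is
\[
d\bigl(pq\,1_{\{\xi_1+\xi_2=0\}}-1+\zeta_p^{\xi_2}\bigr),
\]
which is nonzero when $\xi_2\ne0$. The elements of $V_p$ with $\xi_2=0$ lie in $J$. Together with \eqref{eT}, this shows that $\wh T$ vanishes on $V_p\setminus\{0\}$. So $p^2\mid pqdr$, which is false.

In the second case, the Fourier transform of $E_2\cap\{t_2=0\}$ at $\eta\in V_q$ is $d(pq\,1_{\{\eta_1+\eta_2=0\}}-1+\zeta_q^{\eta_2})$. The same argument gives $q^2\mid pqdr$, which is also false.
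\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(b)]
Let $A=(E_1\times\{0\})\cup(E_2\times(\Z_s\setminus\{0\}))$. By Lemma \ref{ltwo}, every layer of $A$ has spectrum $\La$, so $\La\times\Z_s$ is a spectrum of $A$. A complement of $A$ in $G_1\times\Z_s$ would have $pqdr$ points, and $s\nmid pqdr$. By Lemma \ref{ldil}, its projection to $G_1$ would be a complement of both $E_1$ and $E_2$, contrary to Lemma \ref{lnocomp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Counterexamples pass from a subgroup to the whole group. For (i), take $(p,q,d)=(2,3,5)$, with $s=7$ in Theorem \ref{t3}(a) and $(r,s)=(7,11)$ in Theorem \ref{t3}(b).

In (ii), the case $\omega(a)\le2$ is covered by Proposition \ref{pts}. If $\omega(a)\ge3$, take $p=2$, two odd primes $q<d$ dividing $a$, and a prime $s$ dividing $n/a$. Then $d=q+2\alpha$ with $\alpha\ge1$.

In (iii), first let $\omega(n)\ge5$. Let $p<q$ be the two smallest prime factors of $n$, and let $d$ be the product of two others. Then $d>pq$, so $d=\alpha p+\beta q$ with $\alpha,\beta\ge1$. Further prime factors of $n$ serve as $s$ and, when $\omega(n)\ge6$, as $r$. Finally, let $\omega(n)=4$, and let $\ell\in\{2,3\}$ divide $n$. Two of the other three prime factors, say $\ell'<d$, are congruent modulo $\ell$. Take $\{p,q\}=\{\ell,\ell'\}$, and let $s$ be the fourth prime.
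\end{proof}

\end{document}
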